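# Leaf powers encode linear arithmetic: obstructions and hardness at bounded bandwidth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nevries and Rosenke showed that the clique arrangement of a leaf power has no bad 2-cycle, and that this condition amounts to seven forbidden induced subgraphs. We show that being a leaf power can encode the solvability of a system of strict linear inequalities and disjunctions. This has four consequences for strongly chordal graphs without bad 2-cycles. They include $2^{\Theta(n\log n)}$ minimal non-leaf powers on at most $n$ vertices. Recognizing leaf powers among them is NP-complete even at bounded bandwidth. No monadic second-order condition on the clique arrangement characterizes the leaf powers among them. Finally, Lafond's alternating-cycle conjecture is false. We prove a corrected version of that conjecture, with a size bound that is optimal up to the constant in the exponent.

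## 1. Introduction

A graph $G$ is a *$k$-leaf power* if there is a tree with leaf set $V(G)$ in which two leaves are at distance at most $k$ exactly when they are adjacent in $G$. It is a *leaf power* if this holds for some $k$, and the least such $k$ is its *leaf rank*. An *obstruction* is a graph that is not a leaf power although all its proper induced subgraphs are.

Leaf powers are strongly chordal. The *clique arrangement* $\mathcal A(G)$ is the Hasse diagram of the nonempty intersections of maximal cliques of $G$, ordered by inclusion.

### Previous results

Nevries and Rosenke [11] exhibited seven non-leaf powers $G_1,\dots,G_7$, each with at most 12 vertices. Their main theorem says that the clique arrangement of a strongly chordal graph has a *bad 2-cycle* if and only if the graph contains an induced $G_i$. Let $\mathcal N$ be the class of strongly chordal graphs without a bad 2-cycle, equivalently without an induced $G_i$. Every leaf power lies in $\mathcal N$, and they conjectured the converse.

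The strongest subsequent results known to me are the following.

* Lafond [9] disproved that conjecture with a two-parameter family of strongly chordal obstructions. It has $O(n^2)$ members on at most $n$ vertices, and finitely many of any given treewidth. He conjectured instead that $G$ is a leaf power whenever one tree can satisfy each of its alternating cycles.
* Dupré la Tour, Lafond and Ndiaye [4] proved that recognizing leaf powers is NP-complete. Their theorem does not cover bounded treewidth or bounded degree.
* Recognizing $k$-leaf powers is polynomial for fixed $k$ [10]. It is fixed-parameter tractable in $k$ and the degeneracy together [5].
* The leaf rank of an $n$-vertex leaf power can be $\Omega(2^{n/4})$ (Høgemo [7]) and is at most $2n4^n$ (Bruhn and Rautenbach [2]).

### New results

A *system* is a finite set of constraints of the forms
$$x<y,\qquad x+y<z,\qquad z<x+y,\qquad (x<y)\ \text{or}\ (x'<y').$$
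Variables may repeat within a constraint. A *solution* assigns positive reals to the variables and satisfies all constraints.

The *nodes* of a system are its constraints and the variables occurring in them. Each occurrence of a variable in a constraint is a *wire* joining these two nodes. A *layout* is a linear order of the nodes. It has *width at most $d$* if every node has at most $d$ wires and every wire joins nodes at most $d$ places apart.

**Theorem 1 (encoding).** From a system $S$ with $m$ constraints and a layout, one can construct in polynomial time a strongly chordal graph $G(S)$ with $\Theta(m)$ vertices that is a leaf power if and only if $S$ has a solution. If the layout has width at most $d$, then $G(S)$ has bandwidth $O(d^2)$.

Below, $b$ is a sufficiently large absolute constant. A graph of bandwidth at most $b$ has pathwidth and treewidth at most $b$, and maximum degree at most $2b$.

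**Theorem 2 (obstructions).** Up to isomorphism, $\mathcal N$ contains $2^{\Theta(n\log n)}$ obstructions with at most $n$ vertices. Every interval graph is an induced subgraph of an obstruction in $\mathcal N$. Infinitely many obstructions in $\mathcal N$ have bandwidth at most $b$.

**Theorem 3 (hardness).** Recognizing leaf powers is NP-complete on graphs in $\mathcal N$ of bandwidth at most $b$.

In particular, the parameter $k$ cannot be dropped from the result of [5] unless P = NP.

Let $\widehat{\mathcal A}(G)$ be the structure whose elements are the vertices of $G$, the edges of $G$ and the nodes of $\mathcal A(G)$. Its relations are incidence, membership and the arcs of $\mathcal A(G)$. CMSO denotes monadic second-order logic with modular counting. It can express reachability, the absence of bad cycles of all lengths, and many NP-hard properties.

**Theorem 4 (non-definability).** No CMSO sentence about $\widehat{\mathcal A}(G)$ characterizes leaf powers, even among graphs in $\mathcal N$ of bandwidth at most $b$.

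Thus no further condition of this kind repairs the conjecture of [11]. The theorem needs no complexity assumption.

An *alternating multiset* of $G$ is a nonempty multiset $Z$ of pairs of distinct vertices such that each vertex lies in equally many edges and non-edges of $Z$. Its size $|Z|$ counts multiplicities. A tree $T$ with leaf set $V(G)$ *passes* $Z$ if some edge of $T$ lies on more of the paths joining non-edges of $Z$ than of the paths joining edges of $Z$.

An *alternating cycle* is a cyclic sequence of distinct vertices whose consecutive pairs alternate between edges and non-edges. It gives an alternating multiset of size at most $|V(G)|$. Lafond [9, Section 3] proved that a tree can satisfy an alternating cycle, in his sense, exactly when it passes it. His conjecture therefore says that $G$ is a leaf power if some tree passes all its alternating cycles.

**Theorem 5 (alternating cycles).**

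(a) A graph on $n\ge3$ vertices is a leaf power if and only if some tree passes all its alternating multisets of size at most $n2^{n+1}$. In that case its leaf rank is less than $12n2^n$.

(b) There are $c>0$ and, for infinitely many $n$, an $n$-vertex non-leaf power in $\mathcal N$ of bandwidth at most $b$ for which some tree passes all alternating multisets of size at most $2^{cn}$. In particular, Lafond's conjecture is false.

## 2. Balls in trees

A *metric tree* is a finite tree whose edges are real segments. A *ball model* of $G$ assigns to each vertex $v$ a closed ball $B_v$ of radius $r_v\ge 0$ in a metric tree, so that distinct vertices are adjacent exactly when their balls meet.

A graph is a leaf power if and only if it has a ball model (see [1, 7]). In one direction, take balls of radius $k/2$ around the leaves. In the other, enlarge all radii slightly and make all data rational. Attach a leaf $v$ to the centre of $B_v$ by an edge of length $R-r_v$, with $R$ large, and use the threshold $2R$. Then prune, scale and subdivide.

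We use the Helly property: finitely many pairwise intersecting subtrees have a common point. Given a path $\sigma$ in a metric tree, we identify $\sigma$ with a real interval and write $\pi$ for the nearest-point projection onto it. The *trace* of a set is its intersection with $\sigma$. By the Helly property, two balls with nonempty traces meet if and only if their traces meet.

The following lemma is the source of all the arithmetic.

**Lemma 6 (midpoint lemma).** Let $A,C,W$ be balls. Suppose that the trace of $A$ is a nonempty interval $[l,r]\subseteq C$ containing neither end of $\sigma$. If $W$ meets $A$ but not $C$, then $\pi(W)=\{(l+r)/2\}$.

*Proof.* If $W$ met $\sigma$, it would meet $[l,r]\subseteq C$. So $W$ misses $\sigma$, and $\pi(W)$ is a single point $z$. Choose $y\in W\cap A$ and put $h=d(y,\sigma)$.

For a ball $X$ with centre $c$ and radius $R$ that meets $\sigma$, put $\rho=R-d(c,\sigma)$ and $X^*=[\pi(c)-\rho,\pi(c)+\rho]\subseteq\mathbb R$. The trace of $X$ is $X^*\cap\sigma$. Moreover,
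$$d(c,y)\le d(c,\sigma)+|\pi(c)-z|+h,$$
with equality if $z\ne\pi(c)$. Hence $[z-h,z+h]\subseteq X^*$ implies $y\in X$, and the converse holds unless $z$ is the midpoint of $X^*$.

Since $[l,r]$ avoids the ends of $\sigma$, we have $A^*=[l,r]\subseteq C^*$. If $z\neq(l+r)/2$, then $y\in A$ gives $[z-h,z+h]\subseteq A^*\subseteq C^*$. Thus $y\in C$, a contradiction. ∎

## 3. Proof of Theorem 1

We use an induced path to force a line inside every ball model, an idea also used in [7]. Lemma 6 then forces chosen pairs of intervals on that line to be concentric. The left and right gaps between two concentric intervals are equal, so each such pair copies a length from one place to another.

### 3.1 From systems to words

Each node receives a word, called its *block*. The block contains symbols $e^-$ and $e^+$ for every wire $e$ at the node. In the table, constraints are written in terms of their wires.

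| Node | Block |
|---|---|
| variable with wires $e_1,\dots,e_k$ | $e_k^-\cdots e_1^-\,e_1^+\cdots e_k^+$ |
| $e<f$ | $f^-e^-e^+f^+$ |
| $e+f<g$ | $g^-e^-e^+f^-f^+g^+$ |
| $g<e+f$ | $e^-g^-f^-e^+g^+f^+$ |
| $(e<f)$ or $(g<h)$ | $L_1\,g^-g^+f^-L_2L_3L_4\,f^+\quad R_3\,e^-e^+h^-R_4R_1R_2\,h^+$ |

The wires of a variable are numbered so that its occurrences on the larger side of an inequality precede those on the smaller side. A disjunctive block has two halves, and its *middle gap* lies between $f^+$ and $R_3$.

Concatenate the blocks in layout order, with a separator symbol between consecutive blocks and at both ends. Number the positions $1,\dots,N$.

A *placement* is a sequence of reals $t_1<\dots<t_N$. Given a placement, we identify symbols with their coordinates. The *length* of a wire $e$ in a block is $e^+-e^-$. A wire is *balanced* if its lengths in its two blocks agree.

In a disjunctive block, put $\mu_i=(L_i+R_i)/2$. The order of the symbols gives $\mu_1<\mu_2$ and $\mu_3<\mu_4$. The block is *respected* if
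$$\mu_2<\mu_3\quad\text{or}\quad\mu_4<\mu_1,$$
that is, if $[\mu_1,\mu_2]$ and $[\mu_3,\mu_4]$ are disjoint. A placement is *good* if all wires are balanced and all disjunctive blocks are respected.

**Lemma 7.** The system has a solution if and only if there is a good placement.

*Proof.* We first show that a constraint block can be placed with prescribed positive lengths, and respected if it is disjunctive, exactly when these lengths satisfy the constraint. We use the same letter for a wire and its length.

This is clear for $e<f$ and for $e+f<g$.

In the block of $g<e+f$, the segments of $e$ and $f$ overlap and cover the segment of $g$, so the inequality holds. Conversely, suppose $\theta=g/(e+f)<1$. For small $\varepsilon>0$, place the six symbols at
$$\varepsilon-e,\quad-\theta e,\quad-\varepsilon,\quad\varepsilon,\quad\theta f,\quad f-\varepsilon .$$

In a disjunctive block,
$$\mu_2<\mu_3\iff R_2-R_3<L_3-L_2,\qquad \mu_4<\mu_1\iff L_4-L_1<R_1-R_4.$$
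The order of the symbols gives $e<R_2-R_3$ and $L_3-L_2<f$. It also gives $g<L_4-L_1$ and $R_1-R_4<h$. So a respected block satisfies the disjunction.

Conversely, suppose $e<f$. Put $L_2$ just after $f^-$, and put $L_3,L_4$ just before $f^+$. Put $R_3$ just before $e^-$, and put $h^-,R_4,R_1,R_2$ just after $e^+$. Then $R_2-R_3$ is close to $e$ and $L_3-L_2$ is close to $f$, so $\mu_2<\mu_3$. The lengths $g$ and $h$ are unrestricted. The case $g<h$ is the same with the roles of the two halves exchanged.

Now take a good placement. At each variable, the larger-side occurrences are shorter than the smaller-side occurrences. Give the variable a positive value between these two groups of lengths. Replacing the lengths by these values can only increase larger sides and decrease smaller sides. So the values form a solution.

Conversely, take a solution, and give the wire $e_j$ of a variable $x$ the length $x+j\varepsilon$. For small $\varepsilon$ these lengths satisfy all constraints. Place each block with these lengths, and translate the blocks into the required order. ∎

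### 3.2 The graph

The graph $G(S)$ contains an induced path
$$q_0,\ p_0,\ q_1,\ p_1,\ \dots,\ q_N,\ p_N,\ q_{N+1}.$$
A *span* $[i,j]$, where $1\le i<j\le N$, is a further vertex whose neighbours on this path are $q_i,p_i,\dots,p_{j-1},q_j$. Two spans are adjacent exactly when their intervals of positions intersect. We add the following vertices.

**For each wire $e$.** Let its symbols occupy positions $i<j$ in its earlier block and $k<l$ in its later block. Add:

* the spans $O_e=[i,l]$ and $I_e=[j,k]$;
* a *guard* $C_e$, which is the span from the separator just before the earlier block to the separator just after the later block;
* a *pin* $w_e$, adjacent only to $O_e$ and $I_e$.

**For each disjunctive block.** Let $p=p_j$, where the middle gap lies between positions $j$ and $j+1$. For $i=1,\dots,4$, add:

* the span $D_i$ from the position of $L_i$ to that of $R_i$;
* a *switch* $s_i$, adjacent to $p$ and to all spans adjacent to $p$;
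* a *pin* $w_i$, adjacent only to $D_i$ and $s_i$.

Also add the edges $s_1s_2$ and $s_3s_4$. There are no other edges.

The graph has $\Theta(m)$ vertices. To bound its bandwidth, assign each vertex to a node as follows. A path vertex goes to a nearest block, the four vertices of a wire go to its earlier block, and the extra vertices of a disjunction go to its block. If the layout has width at most $d$, each node receives $O(d)$ vertices, and adjacent vertices go to nodes $O(d)$ places apart. So the bandwidth is $O(d^2)$.

Given a placement, put $t_0=t_1-1$ and $t_{N+1}=t_N+1$, and let
$$\eta_i=\min\Bigl(1,\ \tfrac13\min_{j\ne i}|t_i-t_j|\Bigr).$$
The following intervals represent the subgraph on the path vertices and spans:
$$J(q_i)=[t_i-\eta_i,\,t_i+\eta_i],\qquad J(p_i)=[t_i+\eta_i,\,t_{i+1}-\eta_{i+1}],\qquad J([i,j])=[t_i,t_j].\tag{1}$$
A wire $e$ is balanced exactly when $J(O_e)$ and $J(I_e)$ are concentric.

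Represent $s_1,s_2$ by one interior point of $J(p)$ and $s_3,s_4$ by another. This shows that $G(S)$ without its pins is an interval graph, hence strongly chordal. Also $N[I_e]\subseteq N[O_e]$ and $N[s_i]\subseteq N[D_i]$. Thus every pin is *simple*, meaning that the closed neighbourhoods of its neighbours form a chain. A graph is strongly chordal exactly when it can be emptied by repeatedly deleting simple vertices [6]. So $G(S)$ is strongly chordal.

### 3.3 From placements to ball models

**Lemma 8.** If there is a good placement, then $G(S)$ is a leaf power.

*Proof.* In each disjunctive block, choose intervals $J(s_i)$ with midpoints $\mu_i$ as follows. The middle two of the four points $\mu_i$ get one-point intervals. Each outer point gets the interval centred at it that just reaches the nearest of the other three points. Since the block is respected, the intersecting pairs are exactly $s_1s_2$ and $s_3s_4$.

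Now enlarge the middle gap by shifting everything to its right by a large amount. No wire length changes, and the four points $\mu_i$ all move by half that amount. So we may assume that all four switch intervals lie in the interior of $J(p)$.

Together with (1), this is an interval representation of $G(S)$ without its pins, in which the two neighbours of every pin have concentric intervals.

Let $\sigma$ be a segment containing all the intervals, and let $H$ exceed its length. For each pin, attach to $\sigma$ a new leg of length $H$ at the common midpoint of its neighbours' intervals. Define the balls as follows.

* A pin has radius $0$ and is centred at the tip of its leg.
* A neighbour $v$ of a pin is centred at the same tip and has radius $H+|J(v)|/2$. No vertex is adjacent to two pins, so this is well defined.
* Any other vertex $v$ is centred at the midpoint of $J(v)$ and has radius $|J(v)|/2$.

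The ball of each non-pin $v$ has trace $J(v)$, so these balls intersect correctly. The tip of a leg lies only in the balls centred there. This is a ball model of $G(S)$. ∎

**Remark 9.** Suppose a placement is good except that one wire $e$ is unbalanced. The same construction gives a ball model of $G(S)-w_e$. It also gives ball models of $G(S)-O_e$ and $G(S)-I_e$, since $w_e$ then has only one neighbour.

### 3.4 From ball models to placements

**Lemma 10.** If $G(S)$ is a leaf power, then there is a good placement.

*Proof.* Take a ball model. Let $\sigma=[0,\Lambda]$ be the shortest path from $B_{q_0}$ to $B_{q_{N+1}}$. The union of the balls of the induced path is connected, so it covers $\sigma$.

Let $v$ be an inner vertex of the induced path. The union of the balls before $v$ and the union of the balls after $v$ are disjoint closed connected sets. Their traces are therefore $[0,\alpha_v]$ and $[\beta_v,\Lambda]$, with $\alpha_v<\beta_v$. It follows that $B_v\supseteq[\alpha_v,\beta_v]$. Hence all path vertices have nonempty traces, and the traces of $q_0,q_1,\dots,q_{N+1}$ are disjoint and occur in this order.

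Consider a span $X=[i,j]$. Its ball meets the disjoint balls $B_{q_i}$ and $B_{q_j}$. It therefore contains the shortest path between them, which lies in $\sigma$. So its trace is a nonempty interval $[l,r]$ meeting the traces of $q_i$ and $q_j$.

Since $X$ has no neighbour before $q_i$ on the path, $l>\alpha_{q_i}$. The trace of $q_i$ contains both $\alpha_{q_i}$ and a point of $[l,r]$, so it contains $l$. Symmetrically, $r<\beta_{q_j}$ and the trace of $q_j$ contains $r$. In particular, $0<l<r<\Lambda$.

Each non-separator position $i$ is an end of exactly one span. Let $t_i$ be the corresponding end of the trace of that span. For a separator position $i$, let $t_i$ be any point of the trace of $q_i$. Every $t_i$ lies in the trace of $q_i$, so this is a placement.

For a wire $e$, the trace of $C_e$ contains the traces of $O_e$ and $I_e$. The pin $w_e$ is adjacent to both of these spans and not to $C_e$. By Lemma 6, the single point $\pi(B_{w_e})$ is the midpoint of both traces. So $e$ is balanced.

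For a disjunctive block, the trace of the guard of any of its wires contains the traces of $D_1,\dots,D_4$. Lemma 6 gives $\pi(B_{w_i})=\{\mu_i\}$. The connected set
$$B_{w_1}\cup B_{s_1}\cup B_{s_2}\cup B_{w_2}$$
contains points with the distinct projections $\mu_1$ and $\mu_2$, so it contains $[\mu_1,\mu_2]$. Likewise $B_{w_3}\cup B_{s_3}\cup B_{s_4}\cup B_{w_4}$ contains $[\mu_3,\mu_4]$. No edge joins these two sets of four vertices, so the two unions are disjoint. Hence the block is respected. ∎

Lemmas 7, 8 and 10 complete the proof of Theorem 1.

## 4. Obstructions: proof of Theorem 2

For $m\ge3$, let $S_m$ be the unsolvable system
$$x_1<x_2<\dots<x_m<x_1,$$
with an arbitrary layout. It has $2m$ nodes and $2m$ wires. Here $N=10m+1$, and $G(S_m)$ has $28m+5$ vertices.

Starting at any wire, we can number the wires cyclically as $e_1,\dots,e_{2m}$ so that the blocks are $e_{j+1}^-e_j^-e_j^+e_{j+1}^+$. Give $e_j$ the length $j$ for $j\ge2$. Give $e_1$ the length $1$ in its block with $e_2$, and the length $2m+1$ in its other block. In the resulting placement only $e_1$ is unbalanced.

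By Remark 9, every induced subgraph of $G(S_m)$ that is not a leaf power contains all $6m$ vertices $w_e,O_e,I_e$. Choose a minimal such subgraph $Q$. It is a strongly chordal obstruction with more than 12 vertices. It therefore contains no induced $G_i$, and so $Q\in\mathcal N$.

The nodes and wires of $S_m$ form a cycle, which has a layout of width 2. This gives infinitely many obstructions in $\mathcal N$ of bounded bandwidth.

Next let $F$ be an interval graph on $m\ge 3$ vertices, represented with $2m$ distinct endpoints. Choose $m$ wires forming a perfect matching of the cycle, and pair them with the intervals of $F$. Order the $2m$ nodes as the corresponding endpoints are ordered. The spans $O_e$ of the chosen wires then induce $F$ in $Q$. So every interval graph is an induced subgraph of an obstruction in $\mathcal N$.

**Lower bound.** There are at least $k!/27^k$ non-isomorphic interval graphs on $3k$ vertices [13]. Indeed, for a permutation $\tau$ of $\{1,\dots,k\}$, take as three colour classes the points $1,\dots,k$, the points $k+1,\dots,2k$, and the intervals $[i,k+\tau(i)]$. The coloured intersection graph determines $\tau$.

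Put $k=\lfloor(n-5)/84\rfloor$. Each of these interval graphs is an induced subgraph of an obstruction in $\mathcal N$ with at most $n$ vertices. Each such obstruction has at most $2^n$ induced subgraphs. So the number of these obstructions is at least
$$\frac{k!}{27^k\,2^n}=2^{\Omega(n\log n)}.$$

**Upper bound.** There are $2^{O(n\log n)}$ trees with $n$ labelled leaves and no node of degree two. For a fixed tree, a leaf power is determined by the signs of $\binom n2$ linear forms in at most $2n$ variables, namely the edge lengths and the threshold. The corresponding hyperplane arrangement has $n^{O(n)}$ faces. So there are $2^{O(n\log n)}$ leaf powers on at most $n$ vertices. An obstruction is a leaf power plus one vertex, which contributes a factor of at most $2^n$. ∎

## 5. Hardness and non-definability

**Lemma 11.** Given positive integers $K,n_1,\dots,n_m$ in binary, one can construct in polynomial time a system $\Pi(K;n_1,\dots,n_m)$ with a layout whose width is bounded by an absolute constant. The system is solvable if and only if the $n_i$ can be split into two possibly empty parts, each with sum less than $K$.

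*Proof.* A positive integer $a$ can be produced by starting a counter at $1$ and applying $O(\log a)$ doublings and increments, according to its binary expansion. We produce $K$ in phase $0$ and $n_i$ in phase $i$. Each phase finishes with an additional *end* step.

The system begins with variables $u,v,y,z$. They represent a unit, the counter and two budgets. Every step creates new versions $u',v',y',z'$ of the current variables and imposes
$$u<u',\qquad y'<y,\qquad z'<z.$$
It also imposes the constraints in the table, where $\alpha$ and $\beta$ are new variables.

| Step | Phase $0$ | Phase $i\ge1$ |
|---|---|---|
| start | $v'<u$ | $u<v'$ |
| double | $v'<v+v$ | $v+v<v'$ |
| increment | $v'<v+u$ | $v+u<v'$ |
| end | $y'<v,\quad z'<v$ | $y'+v<\alpha,\quad z'+v<\beta,\quad(\alpha<y)\text{ or }(\beta<z)$ |

Discard unused variables and list the nodes step by step. Each step has boundedly many nodes and wires, and wires join nodes of equal or consecutive steps. So the width is bounded.

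Suppose there is a solution, and let $U$ be the value of $u$ after phase $0$. When the counter equals $a$, induction gives $v<aU$ in phase $0$ and $v>aU$ in later phases. So both budgets are below $KU$ after phase $0$. The end step of phase $i$ lowers at least one budget by more than $n_iU$. Assign $n_i$ to such a budget. The budgets never increase and remain positive, so each part has sum less than $K$.

Conversely, take a suitable split and a small $\varepsilon>0$. Begin with $u=1$ and $y=z=K+1$. In each step put $u'=u+\varepsilon$. Let $v'$ be its bound in the table minus $\varepsilon$ in phase $0$, and plus $\varepsilon$ in later phases. Put $y'=y-\varepsilon$ and $z'=z-\varepsilon$, with the following exceptions.

* At the end of phase $0$, put $y'=z'=v-\varepsilon$.
* At the end of phase $i\ge1$, put $y'=y-v-2\varepsilon$ if $n_i$ is in the first part, and $z'=z-v-2\varepsilon$ otherwise. Then put $\alpha=y'+v+\varepsilon$ and $\beta=z'+v+\varepsilon$.

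As $\varepsilon\to0$, every value tends to a positive limit, and the budgets drop from $K+1$ to $K$ at the end of phase $0$. So for small $\varepsilon$ this is a solution. ∎

**Proof of Theorem 3.** Membership in NP is known [4]. We reduce from Partition [8]: given positive integers $n_1,\dots,n_m$ with sum $2B$, decide whether some of them sum to $B$.

By Theorem 1 and Lemma 11, the graph $G=G(\Pi(B+1;n_1,\dots,n_m))$ is strongly chordal and has bounded bandwidth. It is a leaf power exactly when the answer is yes.

Test in polynomial time whether $G$ contains an induced $G_i$. If not, then $G\in\mathcal N$, and we output $G$. If it does, the answer is no, and we output a fixed obstruction in $\mathcal N$ of bandwidth at most $b$, given by Theorem 2. ∎

**Proof of Theorem 4.** We use two standard facts [3]. CMSO-definable languages of finite words are regular. The preimage of a CMSO-definable class under a first-order transduction, which may copy its input a bounded number of times, is CMSO-definable.

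Suppose a sentence as in the theorem exists. Conjoin it with the first-order sentence excluding $G_1,\dots,G_7$. The resulting sentence $\varphi$ characterizes leaf powers among all strongly chordal graphs of bandwidth at most $b$.

The graph $H_{i,j}=G(\Pi(2^i;2^j))$ is a leaf power exactly when $j<i$. Record its start, doubling and end steps as the word
$$\omega_{i,j}=\mathsf s_0\,\mathsf d_0^{\,i}\,\mathsf e_0\,\mathsf s_1\,\mathsf d_1^{\,j}\,\mathsf e_1 .$$
Use a fixed order of the nodes within each type of step, and break ties among the wires of a variable by their order of occurrence.

The construction is then local. Each letter contributes boundedly many vertices, and edges join only vertices from letters at bounded distance. Which vertices and edges are present depends only on a bounded window of the word.

The same holds for $\widehat{\mathcal A}(H_{i,j})$. An edge or a node of the clique arrangement is a nonempty clique. By bounded bandwidth, it can be named by its first vertex and one of boundedly many sets of offsets. Whether a clique is such a node, and which arcs leave it, is determined by the graph induced on the closed neighbourhood of any of its vertices.

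So a fixed first-order transduction maps $\omega_{i,j}$ to $\widehat{\mathcal A}(H_{i,j})$. Pull $\varphi$ back along it and intersect with $\mathsf s_0\mathsf d_0^*\mathsf e_0\mathsf s_1\mathsf d_1^*\mathsf e_1$. It follows that $\{\omega_{i,j}:j<i\}$ is regular, contradicting the pumping lemma. ∎

## 6. Alternating cycles

### 6.1 Proof of Theorem 5(a)

An alternating multiset has equally many edges and non-edges. In a tree witnessing that $G$ is a $k$-leaf power, every non-edge has a longer path than every edge. Such a tree therefore passes every alternating multiset.

For the converse we use linear programming and a determinant bound, as do [2, 4]. The polyhedral facts used below are in [12].

Let $T$ pass all alternating multisets of size at most $n2^{n+1}$. Suppress its nodes of degree two and root it at an internal node. Introduce a variable $x_v$ for each leaf $v$ and a variable $y_t$ for each internal node $t$ other than the root. Put $y_{\rm root}=0$. There are at most $2n-3$ variables.

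Write $u\wedge v$ for the lowest common ancestor, and put $\Phi_{uv}=x_u+x_v-y_{u\wedge v}$. Consider the inequalities
$$-\Phi_{uv}\ge1\quad(uv\in E),\qquad \Phi_{uv}\ge1\quad(uv\notin E),\qquad y_t-y_{\mathrm{parent}(t)}\ge0. \tag{2}$$
Write them as $A\xi\ge\gamma$, where $\gamma$ is a $0/1$ vector.

**Claim.** Every square submatrix of $A$ has determinant at most $2^n$ in absolute value.

*Proof.* Up to sign, each row of a submatrix has one of two types.

1. Its $x$-part is a $0/1$ vector with at most two ones. Its $y$-part is zero or has a single nonzero entry, equal to $-1$.
2. Its $x$-part is zero. Its $y$-part has at most one $+1$, at most one $-1$, and no other nonzero entry.

We may assume that the determinant is nonzero. If a row of type 2 has one nonzero entry, expand along that row. If it has two, add one of these two columns to the other and then expand along the row. The effect on the other rows is to delete a $y$-column or to merge two $y$-columns, which preserves both types. Repeat until only rows of type 1 remain.

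For each remaining $y$-column, choose a row with $-1$ in that column. Subtract it from the other rows with $-1$ there, and expand along the column.

None of these operations changes the absolute value of the determinant. The final matrix has at most $n$ columns. Each of its rows is a $0/1$ vector with at most two ones, or a difference of two such vectors. So each row has Euclidean norm at most $2$, and Hadamard's inequality proves the claim. ∎

Suppose that (2) is infeasible. By Farkas' lemma, the cone $\{\lambda\ge0:\lambda^{\mathsf T}A=0\}$ has an extreme ray with $\lambda^{\mathsf T}\gamma>0$. Its support is a minimally dependent set of rows, so it has at most $2n-2$ elements. By Cramer's rule and the claim, we can scale $\lambda$ to have integer entries at most $2^n$.

Let $Z$ contain each pair $uv$ with multiplicity $\lambda_{uv}$. Then $0<|Z|\le n2^{n+1}$. The columns of the variables $x_v$ show that $Z$ is alternating.

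Fix an edge $g$ of $T$. Give it length $1$ and give all other edges length $0$. Let $x_v$ be the depth of $v$, and let $y_t$ be twice the depth of $t$. Then $\Phi_{uv}$ is $1$ if $g$ lies on the path from $u$ to $v$, and $0$ otherwise. Also $y_t-y_{\mathrm{parent}(t)}\ge0$. So $\lambda^{\mathsf T}A\xi=0$ shows that $g$ lies on at least as many paths of edges of $Z$ as paths of non-edges of $Z$. Since $g$ was arbitrary, $T$ does not pass $Z$, a contradiction.

Hence (2) is feasible. A minimal face of its polyhedron contains a point of the form $(B^{-1}\gamma',0)$, where $B$ is a nonsingular submatrix of $A$ and $\gamma'$ is a subvector of $\gamma$. Multiply this point by $|\det B|$. Since $\gamma\ge0$, the result still solves (2). Its entries are integers of absolute value at most $M=(2n-3)2^n$.

Put $K=3M+1$. Place each internal node $t$ at depth $y_t$, and each leaf $v$ at depth $2x_v+K$. All edge lengths are nonnegative integers, the pendant lengths are positive, and
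$$d(u,v)=2K+2\Phi_{uv}.$$
Contract the edges of length zero and subdivide the others. This shows that $G$ is a $2K$-leaf power, and $2K=6M+2<12n2^n$. ∎

### 6.2 Proof of Theorem 5(b)

Let $T$ be a tree with leaf set $V(G)$. Give it nonnegative edge lengths, and choose reals $r_v$ for $v\in V(G)$. Put
$$\delta(uv)=d(u,v)-r_u-r_v.$$
The *slack* of $uv$ is $-\delta(uv)$ if $uv\in E(G)$, and $\delta(uv)$ otherwise. When slacks are summed over an alternating multiset, the terms $r_v$ cancel. Therefore
$$T\text{ does not pass }Z\quad\Longrightarrow\quad\sum_{uv\in Z}\operatorname{slack}(uv)\le0. \tag{3}$$
We apply (3) to two choices of lengths and radii on the same tree.

**The graph.** For $k\ge3$, let $F_k$ consist of the constraints
$$x_i+x_{i+1}<x_{i+2},\qquad y_{i+2}<y_i+y_{i+1}\qquad(0\le i\le k-2),$$
the two *initial* constraints $y_0<x_0$ and $y_1<x_1$, and the *final* constraint $x_k<y_k$. The constraints other than the final one imply $y_i<x_i$ for all $i$, so $F_k$ is unsolvable.

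For $i=0,\dots,k$ in turn, list $x_i$, then $y_i$, then the constraints whose largest index is $i$. This layout has bounded width. Every constraint follows its variables, and no two wires have the same two ends. By Theorem 1, $G=G(F_k)$ is a strongly chordal non-leaf power of bounded bandwidth with $n=\Theta(k)$ vertices.

**Relaxing a constraint.** To *relax* a constraint $e<f$, change its block from $f^-e^-e^+f^+$ to $f^-e^-f^+e^+$. The new block can be placed with any two positive lengths, in a window shorter than their sum. Build a graph from the changed word by the rules of Section 3.2. The proof of Lemma 8 applies to this graph unchanged.

Let $j$ and $j+1$ be the last two positions of the block. Relaxation only exchanges the right ends of $O_e$ and $O_f$. So the new graph has the same vertices as $G$ and differs from it exactly on the four pairs in
$$\{O_e,O_f\}\times\{p_j,q_{j+1}\}.$$
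Call these the *critical pairs* of the constraint.

**Two models.** The following values satisfy all constraints that are not relaxed.

* *Model 1.* Relax the two initial constraints, and take $x_i=2^{i-k}$ and $y_i=4(2/3)^{k-i}$.
* *Model 2.* Relax the final constraint, and take $x_i=2^i$ and $y_i=1/2$.

In each case, place the individual blocks as in Lemma 7, with balanced wire lengths very close to these values. In Model 1, each initial block then occupies a window shorter than $8(2/3)^k$. Place the final block of Model 1 symmetrically, so that its three gaps are close to $3/2$, $1$ and $3/2$.

Number all blocks and separators consecutively from the left. In both models, translate the $a$-th of them to begin at $M2^a$, where $M$ is very large. Apply the construction of Lemma 8 to obtain two ball models.

**A common tree.** Partition $V(G)$ into groups: the triples $\{w_e,O_e,I_e\}$, and singletons for all other vertices. In either model, each group has a location on $\sigma$, namely the midpoint of its interval or intervals. We claim that the groups occur in the same order in both models.

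By (1), the ends of each interval lie near $M2^a$ and $M2^{a'}$ for some $a\le a'$, with errors bounded independently of $M$. Each group has the same pair $(a,a')$ in both models. Different pairs have different sums $2^a+2^{a'}$. So for large $M$, groups with different pairs occur in the same order in both models.

Path vertices have $a'-a\le1$, whereas spans have $a'-a\ge2$. The pair of a triple consists of two blocks, and the pair of a guard consists of two separators. No two wires have the same two ends. So two groups share a pair only if both are path vertices, and these always occur in path order. This proves the claim.

Let $T$ have a spine with one node for each group, in this common order. Attach each singleton as a leaf at its spine node. For each triple, attach to its spine node a new node carrying the three vertices as leaves.

Each model gives nonnegative lengths on $T$, with pendant edges of length zero, such that distances between leaves equal distances between ball centres. Let $r_v$ be the radii of the model. Then $\delta(uv)\le0$ exactly when the two balls meet. All slacks below are taken with respect to $G$.

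**The size of a multiset that $T$ does not pass.** Let $Z$ be such an alternating multiset.

In Model 2, increase all radii by a tiny amount. Every pair other than the critical pairs of the final constraint then has strictly positive slack. By (3), $Z$ contains a critical pair of the final constraint.

Now use Model 1. Consider a critical pair $Ov$ of an initial or final constraint, where $O$ is the span and $v\in\{p_j,q_{j+1}\}$. The midpoint of $J(O)$ lies to the left of the midpoint of $J(v)$. Hence $\delta(Ov)$ is the left end of $J(v)$ minus the right end of $J(O)$. The former is $t_j+\eta_j$ or $t_{j+1}-\eta_{j+1}$, and the latter is $t_j$ or $t_{j+1}$. Therefore
$$\min(\eta_j,\eta_{j+1})\le|\delta(Ov)|\le t_{j+1}-t_j .$$

The critical pairs of the final constraint are represented correctly in Model 1, so they have slack at least $1/4$. The critical pairs of the initial constraints have slack at least $-8(2/3)^k$. All other pairs have nonnegative slack. By (3),
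$$0\ \ge\ \tfrac14-8(2/3)^k\,|Z|,\qquad\text{so}\qquad |Z|\ \ge\ \tfrac1{32}(3/2)^k .$$
Since $n=\Theta(k)$, there is $c>0$ such that, for all large $k$, the tree $T$ passes every alternating multiset of size at most $2^{cn}$.

**Conclusion.** Suppose $G$ contained an induced $G_i$. For large $k$, the subtree of $T$ spanned by its vertices would pass all its alternating multisets of size at most $12\cdot2^{13}$. By part (a), $G_i$ would be a leaf power, which is false. So $G\in\mathcal N$.

Finally, $2^{cn}\ge n$ for large $k$. Thus $T$ passes every alternating cycle of the non-leaf power $G$, which disproves Lafond's conjecture. ∎

## References

1. A. Brandstädt, C. Hundt, F. Mancini, P. Wagner. Rooted directed path graphs are leaf powers. *Discrete Mathematics* 310 (2010).
2. H. Bruhn, D. Rautenbach. Maximal determinants of combinatorial matrices. *Linear Algebra and its Applications* 553 (2018). arXiv:1711.09935.
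3. B. Courcelle, J. Engelfriet. *Graph Structure and Monadic Second-Order Logic*. Cambridge University Press, 2012.
4. M. Dupré la Tour, M. Lafond, N. Ndiaye. Recognizing leaf powers and pairwise compatibility graphs is NP-complete. *SODA 2026*. arXiv:2510.19763.
5. D. Eppstein, E. Havvaei. Parameterized leaf power recognition via embedding into graph products. *IPEC 2018*. arXiv:1810.02452.
6. M. Farber. Characterizations of strongly chordal graphs. *Discrete Mathematics* 43 (1983), 173–189.
7. S. Høgemo. Lower bounds for leaf rank of leaf powers. arXiv:2402.18245, 2024.
8. R. M. Karp. Reducibility among combinatorial problems. In *Complexity of Computer Computations*, Plenum, 1972.
9. M. Lafond. On strongly chordal graphs that are not leaf powers. *WG 2017*. arXiv:1703.08018.
10. M. Lafond. Recognizing $k$-leaf powers in polynomial time, for constant $k$. *ACM Transactions on Algorithms*, 2023. arXiv:2110.15421.
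11. R. Nevries, C. Rosenke. Towards a characterization of leaf powers by clique arrangements. *Graphs and Combinatorics* 32 (2016), 2053–2077. arXiv:1402.1425.
12. A. Schrijver. *Theory of Linear and Integer Programming*. Wiley, 1986.
13. J. C. Yang, N. Pippenger. On the enumeration of interval graphs. *Proceedings of the American Mathematical Society, Series B* 4 (2017).
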